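\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.35in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\hm}{\omega}
\newcommand{\Bb}{\mathbf{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\title[The Dirichlet problem with a singular drift]
{A short proof of $L^p$ solvability of the Dirichlet problem for
elliptic equations with singular drift terms}
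\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Hofmann has shown that in a 1-sided chord-arc domain, solvability of the
Dirichlet problem in $L^p$ for some finite $p$ passes from
$L_0=-\dv A\nabla$ to $L=L_0+\Bb\cdot\nabla$, if the drift $\Bb$ satisfies a
Carleson measure condition with arbitrarily large constant. We give a short
proof based on the maximum principle. The $L_0$-Green potential of $|\Bb|^2$
is bounded, and an explicit barrier built from it gives a pointwise comparison
between solutions of the two equations. The argument applies in every open set
with Ahlfors-David regular boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, history, and the main result}\label{Sintro}

Let $\Omega\subset\ree$, $n\geq2$, be an open set with Ahlfors-David regular
(ADR) boundary, and put $\delta(X):=\dist(X,\pom)$. This note concerns the
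$L^p$ Dirichlet problem $(D)_p$ for the operator
\begin{equation}\label{Ldef}
L:=L_0+\Bb\cdot\nabla,\qquad L_0:=-\dv A\nabla .
\end{equation}
(Definitions are collected in Section \ref{Sdef}.) The matrix $A$ is real and
measurable, possibly non-symmetric, and satisfies
\begin{equation}\label{ellip}
A(X)\xi\cdot\xi\geq\lambda|\xi|^2,\qquad |A(X)|\leq\Lambda,
\qquad \xi\in\ree,\ \text{a.e. } X\in\Omega,
\end{equation}
with $0<\lambda\leq\Lambda<\infty$. We make two assumptions on the drift, in
which the constant $M_0<\infty$ need not be small:
\begin{equation}\label{size}
|\Bb(X)|^2\leq M_0\,\delta(X)^{-2},\qquad\text{a.e. }X\in\Omega,
\end{equation}
\begin{equation}\label{carl}
\iint_{B(x,r)\cap\Omega}|\Bb(Y)|^2\,\delta(Y)\,dY\leq M_0\,r^n,
\qquad x\in\pom,\ r>0 .
\end{equation}
Elliptic measure is denoted by $\hm_0^X$ for $L_0$, and by $\hm^X$ for $L$. We
call $\Omega$ \emph{exterior} if it is unbounded and $\pom$ is bounded.

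We shall prove the following.

\begin{theorem}\label{Tmain}
Let $\Omega\subset\ree$, $n\geq2$, be an open set with ADR boundary, and assume
\eqref{ellip}, \eqref{size} and \eqref{carl}. Suppose that $(D)_{p_0}$ is
solvable for $L_0$, with constant $C_0$, for some $p_0\in(1,\infty)$. Then
$(D)_p$ is solvable for $L$, with
\[
p=q\,p_0,\qquad q=8e^{CM_0}.
\]
Here $C$ depends only on $n,\lambda,\Lambda,p_0,C_0$ and the ADR constant, and
the $(D)_p$ constant depends only on these and on $M_0$.

Moreover, if $\Omega$ is not exterior, then the solution $u$ with data
$f\in L^p(\pom)$ satisfies
\begin{equation}\label{pointwise}
|u(X)|\leq 2\left(\int_{\pom}|f|^q\,d\hm_0^X\right)^{1/q},\qquad X\in\Omega .
\end{equation}
In particular, $\hm^X(E)\leq2\,\hm_0^X(E)^{1/q}$ for every Borel set
$E\subset\pom$.
\end{theorem}

\begin{remark}\label{Rcompare}
Theorem \ref{Tmain} contains the main theorem of Hofmann
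\cite[Theorem 1.7]{Ho}. In that result $\Omega$ is a 1-sided chord-arc domain,
so it also satisfies the corkscrew and Harnack chain conditions, and
\eqref{carl} is assumed, with some constant $M_1$, for the function
\[
\Bb_*(Y):=\|\Bb\|_{L^\infty(B(Y,\delta(Y)/4))}
\]
in place of $|\Bb|$. That assumption implies ours, with $M_0\leq C_nM_1$.
Indeed, $|\Bb|\leq\Bb_*$ a.e., which gives \eqref{carl}. Also
$\Bb_*\geq\|\Bb\|_{L^\infty(B')}$ on $B':=B(X,\delta(X)/10)$, and integration
over $B'$ gives \eqref{size}. Since we assume no connectivity, Theorem
\ref{Tmain} also reduces \cite[Theorem 1.8]{Ho}, which treats domains with the
weak local John property, to its case $\Bb=0$.
\end{remark}

We review the earlier proofs. In Lipschitz domains the theorem is due to
Hofmann and Lewis \cite{HL}; see also Kenig and Pipher \cite{KP}. Hofmann
\cite{Ho} extended it to 1-sided chord-arc domains. Recently Akman and Hofmann
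\cite{AH} have treated bounded uniform domains with uniformly fat complement,
with a doubling measure in place of surface measure. The proofs in
\cite{HL,Ho,AH} all use extrapolation of Carleson measures. In \cite{Ho}, one
first develops boundary regularity and Green function estimates for small
drifts, and proves a small constant perturbation theorem modeled on \cite{FKP}.
That theorem is applied in sawtooth subdomains produced by a stopping time
argument. The resulting information is carried back to $\Omega$ by a version of
the sawtooth lemma of \cite{DJK}, within an induction on the Carleson norm, and
the criterion of \cite{BL} then gives the weak-$A_\infty$ property.

Our proof uses none of these steps. We show that the solution of
$L_0w=\lambda^{-1}|\Bb|^2$ with zero boundary values obeys $0\leq w\leq K$,
where $K=CM_0$. (The drift is first restricted to a compact set, which in the
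exterior case must not reach too far from $\pom$.) We then check, by completing
two squares, that
\begin{equation}\label{barrier}
h>0,\quad L_0h=0\quad\Longrightarrow\quad
L\big(h^{1/q}\,(2-e^{-w})\big)\geq0,\qquad q=8e^{K}.
\end{equation}
The maximum principle now yields the existence of solutions, their boundary
behavior, and the non-tangential maximal function estimate. The operator $L$ is
only ever analyzed on compact subsets of $\Omega$, where its coefficients are
bounded. We do not revisit the doubling property of $\hm^X$, which is a
separate result of \cite[Section 7]{Ho}.

Both steps have antecedents. The bound for $w$ is an $L^\infty$ relative of the
estimates of Mourgoglou, Poggi and Tolsa \cite{MPT} for the Poisson problem,
and it has the same ingredients: the upper Green function estimate of
\cite{CFMS}, a Carleson embedding, and decay at the boundary. Carleson
conditions weighted by the Green function appear in \cite{FKP} and, for drifts,
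in \cite[Section 4]{Ho}. The barrier \eqref{barrier} was suggested by
probability. Formally, boundedness of $w$ says that the martingale in
Girsanov's formula is in BMO, and the exponential of such a martingale
satisfies a reverse H\"older inequality \cite[Chapter 3]{Ka}; estimate
\eqref{pointwise} is the analytic counterpart. Girsanov's formula was used to
compare harmonic measures, for drifts of Kato type, by Cranston and Zhao
\cite{CZ}. The use of the exponential of a bounded potential as a weight is
familiar from Uchiyama's lemma \cite[Appendix 3]{N}. The proofs below do not
depend on any of these results.

\smallskip
\noindent{\bf Outline of the paper}.
Section \ref{Sdef} fixes notation, and Section \ref{Sprelim} states the
classical facts that we use. The bound for $w$ and the barrier are established
in Section \ref{Skey}, and Theorem \ref{Tmain} is deduced in Section
\ref{Sproof}.

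\section{Notation and terminology}\label{Sdef}

\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.15cm}
\item Constants $C$, and those implicit in $\lesssim$, depend only on
$n,\lambda,\Lambda,p_0,C_0$ and the ADR constant. In Section \ref{Sproof} they
may also depend on $M_0$.

\item $\sigma:=\mathcal{H}^n|_{\pom}$ is surface measure, $\|\cdot\|_p$ is the
norm of $L^p(\pom,\sigma)$, and $\Delta(x,r):=B(x,r)\cap\pom$ for $x\in\pom$.

\item $R_0:=\diam(\pom)\in(0,\infty]$. Unless $\Omega$ is exterior, we have
$\delta\leq R_0$ throughout $\Omega$.

\item For $X\in\Omega$ we fix $\hat x\in\pom$ with $|X-\hat x|=\delta(X)$, and
we put
\[
\Delta_X:=B\big(X,10\delta(X)\big)\cap\pom,\qquad
\rho(X):=\min\big(\delta(X),R_0\big).
\]

\item $D\Subset\Omega$ means that $D$ is open and that $\overline D$ is a
compact subset of $\Omega$.

\item Solutions and supersolutions are continuous functions in
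$W^{1,2}_{loc}$ which satisfy the relevant equation or inequality in the weak
sense.
\end{list}

\begin{definition}[{\bf ADR}]
The boundary $\pom$ is \emph{Ahlfors-David regular} if, for some constant $C$,
we have $C^{-1}r^n\leq\sigma(\Delta(x,r))\leq Cr^n$ whenever $x\in\pom$ and
$0<r<R_0$. The upper bound then holds for all $r>0$, with a larger constant.
\end{definition}

\begin{definition}[{\bf Non-tangential maximal function}]
For $z\in\pom$, put
\[
\Gamma(z):=\{Y\in\Omega:|Y-z|<10\delta(Y)\},\qquad
N_*u(z):=\sup_{\Gamma(z)}|u| .
\]
Non-tangential limits at $z$ are taken within $\Gamma(z)$. We use the aperture
of \cite{Ho}; as is well known, other apertures give comparable $L^p$ norms.
\end{definition}

\begin{definition}[{\bf Elliptic measure}]\label{defhm}
A family $\{\hm^X\}_{X\in\Omega}$ of Radon measures on $\pom$ is the
\emph{elliptic measure} for $L$ if, for each non-negative $f\in C_c(\pom)$, the
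function $X\mapsto\int f\,d\hm^X$ is the smallest non-negative solution of
$Lu=0$ that extends continuously to $\overline\Omega$ with boundary values $f$.
(In a bounded set there is at most one such solution.)
\end{definition}

\begin{definition}[{\bf Solvability of $(D)_p$}]
We say that $(D)_p$ is \emph{solvable} for $L$, with constant $C$, if elliptic
measure exists and, for every $f\in L^p(\pom)$, the function
$u(X)=\int f\,d\hm^X$ is well defined and satisfies
\[
Lu=0\ \text{ in }\Omega,\qquad
u\to f\ \text{ non-tangentially }\sigma\text{-a.e.},\qquad
\|N_*u\|_p\leq C\|f\|_p .
\]
\end{definition}

We write
\[
Pg(X):=\int_{\pom}g\,d\hm_0^X .
\]
The only part of the solvability hypothesis that we use is
\begin{equation}\label{hyp}
\|N_*Pg\|_{p_0}\leq C_0\|g\|_{p_0},\qquad g\in C_c(\pom).
\end{equation}
In \cite{Ho} the hypothesis is used in the form $\hm_0\in A_\infty(\sigma)$.
That property, and even weak-$A_\infty$, implies \eqref{hyp} for some finite
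$p_0$ \cite[Theorem 1.6]{HLe}. Requiring $p_0>1$ is no restriction, by
interpolation with $L^\infty$.

\section{Preliminaries}\label{Sprelim}

\subsection{Classical facts}
We quote the following four results. The first applies because $\Bb$ is locally
bounded in $\Omega$.

\begin{list}{}{\leftmargin=0.9cm \labelwidth=0.7cm \itemsep=0.2cm}
\item[(A)] \emph{Interior theory for $L$ and $L_0$}
\cite[Theorems 8.1, 8.24 and 8.30]{GT}. Let $D\Subset\Omega$. A supersolution
in $D$ that belongs to $C(\overline D)$ and is non-negative on $\partial D$ is
non-negative in $D$. If $\partial D$ is smooth, then each continuous function
on $\partial D$ extends to a unique solution in $C(\overline D)$. By the
interior H\"older and Caccioppoli estimates, a locally uniformly bounded
sequence of solutions has a subsequence that converges locally uniformly to a
solution.
\end{list}

\smallskip
The other three concern only $L_0$. They hold because the ADR condition implies
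that $\Delta(x,r)$ has capacity at least $C^{-1}r^{n-1}$ for $x\in\pom$ and
$0<r\leq30R_0$, so that in particular every boundary point is Wiener regular.

\begin{list}{}{\leftmargin=0.9cm \labelwidth=0.7cm \itemsep=0.2cm}
\item[(B)] \emph{Decay at the boundary} (\cite[Theorem 6.18]{HKM}; see also
\cite[Section 2]{HLe}). There is $c_0\in(0,1)$, depending only on
$n,\lambda,\Lambda$ and the ADR constant, with the following property. Let
$x\in\pom$ and $0<r\leq30R_0$, and let $v\geq0$ be a bounded solution of
$L_0v=0$ in $B(x,r)\cap\Omega$ that vanishes continuously on $\Delta(x,r)$.
Then
\[
\sup_{B(x,r/4)\cap\Omega}v\,\leq\,(1-c_0)\sup_{B(x,r)\cap\Omega}v .
\]

\item[(C)] \emph{Elliptic measure} \cite[Chapters 9 and 11]{HKM}. The measures
$\hm_0^X$ exist and have mass at most $1$. If $g$ is a Borel function with
$P|g|<\infty$ in $\Omega$, then $L_0Pg=0$. If $g$ is bounded and continuous,
then $Pg$ extends continuously to $\overline\Omega$ with boundary values $g$.
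If $g\in C_c(\pom)$, then $Pg(X)\to0$ as $|X|\to\infty$.

\item[(D)] \emph{The Green function} \cite{GW,HK}. The Green function $G$ of
$L_0$ in $\Omega$, defined component by component, satisfies
$0\leq G(X,Y)\lesssim|X-Y|^{1-n}$. The function $G(\cdot,Y)$ is an
$L_0$-solution in $\Omega\setminus\{Y\}$ that vanishes continuously on $\pom$.
If $V$ is bounded and has compact support in $\Omega$, then
$w:=\iint G(\cdot,Y)V(Y)\,dY$ is a bounded solution of $L_0w=V$ that vanishes
continuously on $\pom$.
\end{list}

\subsection{Three standard consequences}
First,
\begin{equation}\label{mass}
\hm_0^X(\pom)=1\quad\text{if $\Omega$ is not exterior}.
\end{equation}
To see this, apply the maximum principle to $1-P1$ if $\Omega$ is bounded, and
iterate (B) over arbitrarily large balls if $R_0=\infty$.

Second, we have the upper estimate of \cite{CFMS}:
\begin{equation}\label{cfms}
G(X,Y)\lesssim\delta(Y)^{1-n}\,\hm_0^X(\Delta_Y)
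\quad\text{if }\ \delta(Y)\leq3R_0\ \text{ and }\ |X-Y|\geq\delta(Y)/2 .
\end{equation}
Indeed, (B) applied to $1-\hm_0^X(\Delta_Y)$ in $B(\hat y,9\delta(Y))$ shows
that $\hm_0^X(\Delta_Y)\geq c_0$ on the sphere $|X-Y|=\delta(Y)/2$. By (D),
\eqref{cfms} holds on that sphere. It holds outside the sphere by the maximum
principle, since $G(\cdot,Y)$ vanishes on $\pom$ and at infinity.

Third, \eqref{hyp} implies that for every $g\in L^{p_0}(\pom)$ and
$X\in\Omega$,
\begin{equation}\label{Pbounds}
|Pg(X)|\lesssim\rho(X)^{-n/p_0}\|g\|_{p_0},\qquad
\|N_*Pg\|_{p_0}\leq C_0\|g\|_{p_0}.
\end{equation}
For $g\in C_c(\pom)$, the first bound follows from the second, because
$|Pg(X)|\leq N_*Pg$ on $\Delta_X$ and $\sigma(\Delta_X)\gtrsim\rho(X)^n$. By
duality, $\hm_0^X$ therefore has a density in $L^{p_0'}(\sigma)$, where
$p_0'=p_0/(p_0-1)$. Both bounds now extend to $L^{p_0}$ by approximation and
Fatou's lemma.

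\section{Two key lemmas}\label{Skey}

Throughout this section, $D\Subset\Omega$ is an open set on which
$\delta\leq3R_0$. The latter condition is automatic unless $\Omega$ is
exterior. We put
\[
w(X):=\frac1\lambda\iint_D G(X,Y)\,|\Bb(Y)|^2\,dY .
\]

\begin{lemma}[The potential is bounded]\label{Lpot}
We have $0\leq w\leq K$ in $\Omega$, where $K:=CM_0$ does not depend on $D$.
\end{lemma}

\begin{proof}
By (D), $m:=\sup_\Omega w$ is finite. Fix $X\in\Omega$, and put
$\rho:=\rho(X)$ and $B_0:=B(\hat x,5\rho)$. Write $w=w_1+w_2$, where $w_1$ and
$w_2$ are the integrals over $D\cap B_0$ and $D\setminus B_0$, respectively. We
shall show that
\begin{equation}\label{two}
w_1(X)\lesssim M_0,\qquad w_2(X)\leq(1-c_0)\,m .
\end{equation}
Taking the supremum over $X$ then gives $c_0m\lesssim M_0$, as required.

If $\rho=R_0$, then $D\subset B_0$ and $w_2=0$. Otherwise
$|X-\hat x|=\rho<5\rho/4$. Since $0\leq w_2\leq m$, and $w_2$ is an
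$L_0$-solution in $B_0\cap\Omega$ that vanishes on $\pom$, the second bound in
\eqref{two} follows from (B).

We turn to $w_1$. If $|X-Y|<\delta(Y)/2$, then
$|X-Y|<\delta(X)<2\delta(Y)$. By \eqref{size} and (D), these points $Y$
contribute at most
\[
CM_0\,\delta(X)^{-2}\iint_{B(X,\delta(X))}|X-Y|^{1-n}\,dY\lesssim M_0 .
\]
For the other points we use \eqref{cfms}. With
$d\mu:=|\Bb|^2\delta\,dY$, we obtain
\begin{equation}\label{layer}
w_1(X)\lesssim M_0+\iint_{D\cap B_0}\frac{\hm_0^X(\Delta_Y)}{\delta(Y)^n}\,d\mu(Y)
=M_0+\rho^{-n}\int_0^\infty\mu(E_t)\,dt,
\end{equation}
where
\[
E_t:=\big\{Y\in D\cap B_0:\ \hm_0^X(\Delta_Y)>t\,(\delta(Y)/\rho)^n\big\}.
\]
By the Vitali covering lemma, there are points $Y_i\in E_t$ such that the balls
$B(Y_i,10\delta(Y_i))$ are disjoint and the balls $B(\hat y_i,51\delta(Y_i))$
cover $E_t$. There are finitely many of them, since $D\Subset\Omega$. Put
$S:=\sum_i(\delta(Y_i)/\rho)^n$ and $F:=\bigcup_i\Delta_{Y_i}$. By
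disjointness, \eqref{Pbounds} with $g=1_F$, and ADR,
\[
tS\leq\hm_0^X(F)\lesssim\big(\rho^{-n}\sigma(F)\big)^{1/p_0}\lesssim S^{1/p_0}.
\]
Thus $S\lesssim t^{-p_0'}$. By \eqref{carl} we have both
$\mu(E_t)\lesssim M_0\rho^nS$ and
$\mu(E_t)\leq\mu(B_0\cap\Omega)\lesssim M_0\rho^n$. Hence
\[
\mu(E_t)\lesssim M_0\,\rho^n\min\big(1,t^{-p_0'}\big).
\]
Since $p_0'>1$, \eqref{layer} yields the first bound in \eqref{two}.
\end{proof}

From now on, $q:=8e^K$.

\begin{lemma}[Comparison]\label{Lcomp}
Let $u,h\in C(\overline D)$ satisfy $Lu=0$ and $L_0h=0$ in $D$. If
$|u|^q\leq h$ on $\partial D$, then $|u|\leq2h^{1/q}$ in $\overline D$.
\end{lemma}

\begin{proof}
By the maximum principle, $h\geq0$. Replacing $h$ by $h+\eps$ and letting
$\eps\to0$ at the end, we may assume that $h>0$ in $\overline D$. Put
\[
\theta:=1/q=e^{-K}/8,\qquad \psi:=2-e^{-w},\qquad v:=h^\theta\psi .
\]
Since $1\leq\psi\leq2$, we have $|u|\leq v$ on $\partial D$ and
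$v\leq2h^\theta$ in $\overline D$. By the maximum principle for $v\pm u$, it is
enough to prove that $Lv\geq0$ in $D$.

Consider the inner product
$\langle\xi,\zeta\rangle_A:=\frac12(A\xi\cdot\zeta+A\zeta\cdot\xi)$, with norm
$|\xi|_A$. We use the chain and product rules
\begin{align*}
L\Phi(g)&=\Phi'(g)\,Lg-\Phi''(g)\,|\nabla g|_A^2,\\
L(g_1g_2)&=g_1Lg_2+g_2Lg_1-2\langle\nabla g_1,\nabla g_2\rangle_A .
\end{align*}
They hold in the sense of distributions if $\Phi$ is smooth and $g,g_1,g_2$ are
continuous $W^{1,2}_{loc}$ functions whose images under $L$ are in $L^1_{loc}$.
To verify them, test the equations for $g,g_1,g_2$ against $\vp\,\Phi'(g)$,
$\vp g_2$, $\vp g_1$, respectively, with $\vp\in C_c^\infty(D)$. These test
functions are admissible because they are bounded, compactly supported, and in
$W^{1,2}$.

Set
\[
a:=|\nabla h|_A/h,\qquad b:=|\nabla w|_A,\qquad \beta:=|\Bb|/\sqrt\lambda .
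\]
Then $|\Bb\cdot\xi|\leq\beta|\xi|_A$, and $L_0w=\beta^2$ in $D$. By Lemma
\ref{Lpot}, $8\theta\leq e^{-w}\leq1$. Therefore, a.e.\ in $D$,
\begin{align*}
L\psi&=e^{-w}\big(\beta^2+\Bb\cdot\nabla w+b^2\big)
\geq\tfrac12e^{-w}(\beta^2+b^2)\geq4\theta(\beta^2+b^2),\\[2pt]
L(h^\theta)&=\theta h^\theta\big((1-\theta)a^2+\Bb\cdot\nabla h/h\big)
\geq\theta h^\theta\big(\tfrac12a^2-a\beta\big),
\end{align*}
and $|\langle\nabla h^\theta,\nabla\psi\rangle_A|\leq\theta h^\theta ab$. The
product rule and the bounds $1\leq\psi\leq2$ now give
\[
\frac{Lv}{\theta h^\theta}\,\geq\,\frac{a^2}2-2a\beta+4\beta^2+4b^2-2ab
\,=\,\Big(\frac a2-2\beta\Big)^2+\Big(\frac a2-2b\Big)^2\,\geq\,0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Tmain}: the exhaustion argument}\label{Sproof}

Let $p:=qp_0$ and $f\in L^p(\pom)$. Since $|f|^q\in L^{p_0}(\pom)$, H\"older's
inequality and \eqref{Pbounds} give
\begin{equation}\label{Pf}
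|Pf|\leq P|f|\leq\big(P|f|^q\big)^{1/q}\lesssim\rho^{-n/p}\|f\|_p
\quad\text{in }\Omega .
\end{equation}
Here and below, $P|g|^q$ means $P(|g|^q)$. By (C), $Pf$ and $P|f-c|^q$ are
$L_0$-solutions, for every $c\in\re$. Jensen's inequality, with the missing
mass $1-P1$ placed at an extra point where $f=0$, gives
\begin{equation}\label{jensen}
|Pf-c|^q\leq P|f-c|^q+|c|^q\,(1-P1).
\end{equation}

Choose smooth open sets $\Omega_1\Subset\Omega_2\Subset\cdots\Subset\Omega$
with union $\Omega$. By (A), there is a unique
$u_k\in C(\overline{\Omega_k})$ such that
\[
Lu_k=0\ \text{ in }\Omega_k,\qquad u_k=Pf\ \text{ on }\partial\Omega_k .
\]
If $\Omega$ is exterior, we translate and dilate so that $0\in\pom$ and
$R_0=1$. This does not affect the hypotheses or the conclusion.

\smallskip
\noindent{\bf Claim}. There are constants $\gamma>0$ and $C_1\geq0$, with
$C_1=0$ unless $\Omega$ is exterior, such that for all $k$ and all $c\in\re$,
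\begin{equation}\label{claim}
|u_k-c|\leq2\big(P|f-c|^q\big)^{1/q}+C_1\big(|c|+\|f\|_p\big)\rho^\gamma
\quad\text{in }\Omega_k .
\end{equation}

\begin{proof}[Proof of the Claim]
{\bf Case 1}: $\Omega$ is not exterior. By \eqref{mass} and \eqref{jensen},
Lemma \ref{Lcomp} applies in $D=\Omega_k$ to $u_k-c$ and $h=P|f-c|^q$. This is
\eqref{claim}.

\smallskip
\noindent{\bf Case 2}: $\Omega$ is exterior. The set
$\Omega':=\Omega\cap B(0,3)$ has the ADR boundary $\pom\cup\partial B(0,3)$. By
(C) there is an $L_0$-solution $\eta\in C(\overline{\Omega'})$ equal to $0$ on
$\pom$ and to $1$ on $\partial B(0,3)$. The maximum principle gives
$1-P1\leq\eta\leq1$. Iterating (B), starting from the ball $B(\hat x,2)$, we
get $\eta(X)\lesssim\rho(X)^\alpha$ for some $\alpha=\alpha(c_0)>0$. Put
$\gamma:=\alpha/q$, and for $\eps\in(0,1)$ let
\[
m:=\max\big\{|u_k(X)|:X\in\overline{\Omega_k},\ \delta(X)\geq\eps\big\},
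\]
with $m:=0$ if there is no such $X$.

We apply Lemma \ref{Lcomp} in $D=\Omega_k\cap B(0,3)$ to $u_k-c$ and
\[
h:=P|f-c|^q+(|c|+m)^q\,\eta .
\]
The inequality $|u_k-c|^q\leq h$ holds on $\partial D\cap\partial\Omega_k$ by
\eqref{jensen}. It holds on $\partial D\cap\partial B(0,3)$ because $\eta=1$
and $\delta\geq2$ there. We obtain
\begin{equation}\label{ext}
|u_k-c|\leq2\big(P|f-c|^q\big)^{1/q}+C\big(|c|+m\big)\rho^\gamma
\end{equation}
in $\overline D$, with $C\geq1$ independent of $\eps$. In the rest of
$\overline{\Omega_k}$ we have $\delta\geq2$ and $\rho=1$, so \eqref{ext} holds
there by the definition of $m$.

It remains to show that $m\lesssim\|f\|_p$. If $m>0$, then by the maximum
principle $m$ is attained at a point $X$ for which either $\delta(X)=\eps$, or
$X\in\partial\Omega_k$ and $\delta(X)\geq\eps$. In the first case we use
\eqref{ext} with $c=0$, and in the second we use $u_k(X)=Pf(X)$. In both cases
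\eqref{Pf} gives
\[
m\leq C\eps^{-n/p}\|f\|_p+C\eps^\gamma m .
\]
Fixing $\eps$ so that $C\eps^\gamma\leq1/2$ completes the proof of the Claim.
\end{proof}

\noindent{\em Existence and the maximal function estimate}.
By \eqref{Pf} and \eqref{claim} with $c=0$,
\begin{equation}\label{unif}
|u_k|\lesssim\rho^{-n/p}\|f\|_p\quad\text{in }\Omega_k .
\end{equation}
By (A), every subsequence of $\{u_k\}$ has a further subsequence that converges
locally uniformly to a solution of $Lu=0$ in $\Omega$. Let $u$ be any such
limit. Then \eqref{claim} holds for $u$ in all of $\Omega$. Taking $c=0$, we
obtain \eqref{pointwise} if $\Omega$ is not exterior. In every case,
\eqref{Pbounds} gives
\[
\|N_*u\|_p\leq2\,\big\|N_*P|f|^q\big\|_{p_0}^{1/q}+CC_1\|f\|_p\lesssim\|f\|_p,
\]
where we have used that $\rho\leq1$ and $\sigma(\pom)\lesssim1$ when
$C_1\neq0$.

\smallskip
\noindent{\em Boundary values}.
Let $\vp\in C_c(\pom)$ and $z\in\pom$. By \eqref{claim} with $c=\vp(z)$ and
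Minkowski's inequality,
\[
|u-\vp(z)|\leq2\big(P|f-\vp|^q\big)^{1/q}+2\big(P|\vp-\vp(z)|^q\big)^{1/q}
+C_1\big(|\vp(z)|+\|f\|_p\big)\rho^\gamma .
\]
The last two terms tend to $0$ as $X\to z$, by (C). If $f\in C_c(\pom)$, the
choice $\vp=f$ shows that $u$ extends continuously to $\overline\Omega$ with
boundary values $f$. For general $f\in L^p(\pom)$, we get
\[
\limsup_{\Gamma(z)\ni X\to z}|u(X)-f(z)|
\leq|f(z)-\vp(z)|+2\big(N_*P|f-\vp|^q(z)\big)^{1/q}.
\]
By \eqref{Pbounds}, the right side has $L^p$ norm at most $C\|f-\vp\|_p$, which
can be made arbitrarily small. The left side does not depend on $\vp$, so it
vanishes for $\sigma$-a.e.\ $z$.

\smallskip
\noindent{\em Elliptic measure}.
Let $0\leq f\in C_c(\pom)$. Each subsequential limit $u$ is then a non-negative
solution in $C(\overline\Omega)$ with boundary values $f$. Let $v$ be any
solution with these properties, and let $\eps>0$. By (C), the set
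$\{Pf\geq v+\eps\}$ is a compact subset of $\Omega$. So for large $k$ we have
$u_k\leq v+\eps$ on $\partial\Omega_k$, and hence in $\Omega_k$. It follows
that $u\leq v$. Thus $u$ is the smallest such solution, and in particular the
whole sequence $\{u_k\}$ converges to it.

The maps $f\mapsto u_k(X)$ are linear and positive, and they are uniformly
bounded on $L^p(\pom)$ by \eqref{unif}. By density they converge for every
$f\in L^p(\pom)$, and the limit $f\mapsto u(X)$ is a positive bounded linear
functional on $L^p(\pom)$. Hence $u(X)=\int f\,d\hm^X$ for a Radon measure
$\hm^X\ll\sigma$, which is the elliptic measure for $L$ by the preceding
paragraph. Therefore $(D)_p$ is solvable for $L$.

Finally, if $\Omega$ is not exterior, we apply \eqref{pointwise} to
$f=1_{E\cap B(0,j)}$ and let $j\to\infty$, to get
$\hm^X(E)\leq2\,\hm_0^X(E)^{1/q}$. This proves Theorem \ref{Tmain}.
\hfill$\Box$

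\begin{thebibliography}{CFMS}

\bibitem[AH]{AH} M. Akman and S. Hofmann, \emph{The Dirichlet problem for
elliptic equations with singular drift terms in rough domains}, preprint
(2026), arXiv:2612.27323.

\bibitem[BL]{BL} B. Bennewitz and J. L. Lewis, \emph{On weak reverse H\"older
inequalities for nondoubling harmonic measures}, Complex Var. Theory Appl.
\textbf{49} (2004), 571--582.

\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa,
\emph{Boundary behavior of nonnegative solutions of elliptic operators in
divergence form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.

\bibitem[CZ]{CZ} M. Cranston and Z. Zhao, \emph{Conditional transformation of
drift formula and potential theory for $\frac12\Delta+b(\cdot)\cdot\nabla$},
Comm. Math. Phys. \textbf{112} (1987), 613--625.

\bibitem[DJK]{DJK} B. E. J. Dahlberg, D. S. Jerison and C. E. Kenig,
\emph{Area integral estimates for elliptic differential operators with
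nonsmooth coefficients}, Ark. Mat. \textbf{22} (1984), 97--108.

\bibitem[FKP]{FKP} R. A. Fefferman, C. E. Kenig and J. Pipher, \emph{The theory
of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. (2)
\textbf{134} (1991), 65--124.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[GW]{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for
uniformly elliptic equations}, Manuscripta Math. \textbf{37} (1982), 303--342.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear
Potential Theory of Degenerate Elliptic Equations}, Oxford University Press,
1993.

\bibitem[Ho]{Ho} S. Hofmann, \emph{The Dirichlet problem for elliptic equations
with singular drift terms}, preprint (2025), arXiv:2502.03665.

\bibitem[HK]{HK} S. Hofmann and S. Kim, \emph{The Green function estimates for
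strongly elliptic systems of second order}, Manuscripta Math. \textbf{124}
(2007), 139--172.

\bibitem[HLe]{HLe} S. Hofmann and P. Le, \emph{BMO solvability and absolute
continuity of harmonic measure}, J. Geom. Anal. \textbf{28} (2018), 3278--3299.
Numbering as in arXiv:1607.00418.

\bibitem[HL]{HL} S. Hofmann and J. L. Lewis, \emph{The Dirichlet problem for
parabolic operators with singular drift terms}, Mem. Amer. Math. Soc.
\textbf{151} (2001), no.~719.

\bibitem[Ka]{Ka} N. Kazamaki, \emph{Continuous Exponential Martingales and
BMO}, Lecture Notes in Math. 1579, Springer, 1994.

\bibitem[KP]{KP} C. E. Kenig and J. Pipher, \emph{The Dirichlet problem for
elliptic equations with drift terms}, Publ. Mat. \textbf{45} (2001), 199--217.

\bibitem[MPT]{MPT} M. Mourgoglou, B. Poggi and X. Tolsa, \emph{Solvability of
the Poisson-Dirichlet problem with interior data in $L^{p'}$-Carleson spaces
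and its applications to the $L^p$-regularity problem}, arXiv:2207.10554.

\bibitem[N]{N} N. K. Nikol'ski\u{\i}, \emph{Treatise on the Shift Operator},
Springer, 1986.

\end{thebibliography}

\end{document}
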